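\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\remarkend}{\,\hfill$\clubsuit$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\slrk}{sl.rk}

\title{A short proof that strength and slice rank are generically equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballico, Bik, Oneto and Ventura showed that, in degree $d\geq5$, a secant variety of the variety of reducible forms has a unique component of maximal dimension, the one coming from forms with a linear factor. Consequently, the strength of a general form equals its slice rank. We give a short proof that uses neither induction nor a computer. It also yields an explicit gap between the largest component and the others.
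\end{abstract}
\maketitle

\section{Introduction}

Strength is a measure of the complexity of a polynomial which lies at the heart of Ananyan and Hochster's proof of Stillman's conjecture \cite{ah}. This note is about its value on a general form.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and $n\geq1$, $d\geq2$ are integers. We write $\calS:=\Bbbk[x_0,\ldots,x_n]$ and denote by $\calS_d$ the space of forms of degree $d$.

\begin{definition}
For $f\in\calS_d$, consider all expressions
\[
f=g_1h_1+\ldots+g_rh_r
\]
in which the $g_i$ and $h_i$ are forms of positive degree. The least possible $r$ is the \textit{strength} $\str(f)$. The least possible $r$ with all $g_i$ linear is the \textit{slice rank} $\slrk(f)$.
\end{definition}

Clearly $\str(f)\leq\slrk(f)$. Bik and Oneto \cite{BO} conjectured that equality holds for general $f$ and proved this for $d\leq7$ and $d=9$. Other ranges of $(d,n)$ are covered by earlier results of Szab\'o \cite{sz} and of Carlini, Chiantini and Geramita \cite{ccg}. The full conjecture was settled by Ballico, Bik, Oneto and Ventura \cite{bbov}. Our purpose is to give a simpler proof of their theorem.

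\subsection*{The geometric setting}

For $1\leq a\leq d/2$, let $X_a\subseteq\PP\calS_d$ be the variety of forms having a factor of degree $a$, and let $X_{\red}$ be the union of the $X_a$. Write $\sigma_r$ for the $r$th secant variety and $J_{a_1,\ldots,a_r}$ for the join of $X_{a_1},\ldots,X_{a_r}$. These joins are irreducible, $J_{1,\ldots,1}=\sigma_r(X_1)$, and
\begin{equation}\label{eq:union}
\sigma_r(X_{\red})=\bigcup_{1\leq a_1,\ldots,a_r\leq d/2}J_{a_1,\ldots,a_r}.
\end{equation}
The slice rank of a general form is the least $r$ with $\sigma_r(X_1)=\PP\calS_d$. We denote it by $\slrk^\circ_{d,n}$. All codimensions are taken in $\PP\calS_d$.

The cone over $J_{a_1,\ldots,a_r}$ is the closure of the image of the map
\[
\prod_{i=1}^r(\calS_{a_i}\times\calS_{d-a_i})\to\calS_d,\qquad (g_1,h_1,\ldots,g_r,h_r)\mapsto\sum_{i=1}^r g_ih_i.
\]
The image of its differential is the degree-$d$ part of the ideal generated by the $g_i$ and $h_i$. So generic smoothness gives
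\begin{equation}\label{eq:terracini}
\codim J_{a_1,\ldots,a_r}=\dim\big(\calS/(g_1,h_1,\ldots,g_r,h_r)\big)_d
\end{equation}
for general $g_i\in\calS_{a_i}$ and $h_i\in\calS_{d-a_i}$. This is Terracini's Lemma in the form used in \cite{ccg,cgghmns,BO,bbov}.

\begin{remark}\label{rmk:slice}
The linear case is classical. Hochster and Laksov \cite[Theorem 1]{hl} proved that the ideal generated by $r$ general forms of degree $d-1\geq2$ in $N$ variables has dimension $\min\{rN,\binom{N-1+d}{d}\}$ in degree $d$. Apply this to \eqref{eq:terracini} after dividing out the linear forms $g_i$. For $d\geq3$ and $1\leq r\leq n$, the result is
\begin{equation}\label{eq:slice}
\codim\sigma_r(X_1)=\max\left\{0,\ \binom{n-r+d}{d}-r(n-r+1)\right\}.
\end{equation}
Taking $r=n$ shows that $\slrk^\circ_{d,n}\leq n$.
\remarkend
\end{remark}

Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin \cite[Remark 7.7]{cgghmns} conjectured that $\sigma_r(X_{\red})$ and $\sigma_r(X_1)$ always have the same dimension. This is obvious when $d\leq3$ or $r\geq\slrk^\circ_{d,n}$, and the case $d=4$ is in \cite{BO}. We prove the following theorem. Its last sentence is the main theorem of Ballico, Bik, Oneto and Ventura \cite[Theorem 1.8]{bbov}, and the inequality is a quantitative refinement.

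\begin{theorem}\label{thm:main}
Let $d\geq5$, $1\leq r<\slrk^\circ_{d,n}$ and $1\leq a_1,\ldots,a_r\leq d/2$ be integers, and put $s:=\#\{i\mid a_i\geq2\}$. Then
\[
\codim J_{a_1,\ldots,a_r}\geq\left(1+\frac{s}{n-r+1}\right)\codim\sigma_r(X_1).
\]
In particular, $\dim\sigma_r(X_{\red})=\dim\sigma_r(X_1)$, and $\sigma_r(X_1)$ is the only component of $\sigma_r(X_{\red})$ of this dimension.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.9]{bbov}}]\label{cor:main}
For every $d\geq2$, a general $f\in\calS_d$ satisfies $\str(f)=\slrk(f)$.
\end{corollary}

The only earlier proof for all degrees that we know of is the one in \cite{bbov}. There, the Hilbert scheme of complete intersections provides a lower bound $F(a_1,\ldots,a_r)$ for $\codim J_{a_1,\ldots,a_r}$. The function $F$ is then minimized by lowering the $a_i$ one step at a time. This takes power series estimates and a computer verification while some $a_i$ exceeds $2$, and four successive finite differences afterwards.

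We use the same lower bound, but read it off directly from \eqref{eq:terracini}. The new step is a reflection of exponents, which rewrites $F$ as a sum over the box $0\leq e_i<a_i$ of weights $w(e)$ \textit{that do not depend on the $a_i$}. The weight of the origin is $\codim\sigma_r(X_1)$, and the other weights can be estimated by inspection. Besides textbook facts, the only result we quote is the one in Remark~\ref{rmk:slice}, which \cite{bbov} uses as well.

\subsection*{Structure of the paper}
Section~\ref{sec:bound} bounds the codimension of a join by the sum of the weights. Section~\ref{sec:weights} estimates the weights and deduces the theorem and its corollary.

\section{A lower bound on the codimensions}\label{sec:bound}

Fix positive integers $r<n$ and $a_1,\ldots,a_r\leq d/2$, and put $m:=n-r\geq1$. Let
\[
b_j:=\binom{m+j}{m}\ \text{ for } j\geq0,\qquad b_j:=0\ \text{ for } j<0
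\]
be the Hilbert function of a polynomial ring in $m+1$ variables. Consider the box
\[
E:=\{e\in\ZZ^r\mid 0\leq e_i<a_i\text{ for all }i\},
\]
and write $|e|:=e_1+\ldots+e_r$. We define the \textit{weight} of $e\in E$ to be
\[
w(e):=b_{d-|e|}-\sum_{i=1}^r b_{2e_i+1-|e|}.
\]

\begin{proposition}\label{prop:bound}
The codimension of $J_{a_1,\ldots,a_r}$ is at least $\sum_{e\in E}w(e)$.
\end{proposition}
\begin{proof}
Take general $g_i,h_i$ as in \eqref{eq:terracini} and put $R:=\calS/(g_1,\ldots,g_r)$. Then
\begin{equation}\label{eq:F}
\codim J_{a_1,\ldots,a_r}=\dim R_d/(h_1R_{a_1}+\ldots+h_rR_{a_r})\geq\dim R_d-\sum_{i=1}^r\dim R_{a_i}.
\end{equation}
The $g_i$ form a regular sequence, so the Hilbert series of $R$ is
\[
\frac{\prod_{i=1}^r(1-t^{a_i})}{(1-t)^{n+1}}=\frac{\sum_{e\in E}t^{|e|}}{(1-t)^{m+1}}.
\]
That is, $\dim R_k=\sum_{e\in E}b_{k-|e|}$ for all $k$. For each $i$, the reflection $e_i\mapsto a_i-1-e_i$ of the $i$th coordinate permutes $E$ and turns $a_i-|e|$ into $2e_i+1-|e|$. Hence
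\[
\dim R_{a_i}=\sum_{e\in E}b_{a_i-|e|}=\sum_{e\in E}b_{2e_i+1-|e|},
\]
and the right hand side of \eqref{eq:F} equals $\sum_{e\in E}w(e)$.
\end{proof}

\section{Numerical estimates}\label{sec:weights}

We keep the notation of Section~\ref{sec:bound} and assume that $d\geq5$. The origin has weight $w(0)=b_d-r(m+1)$, which is the expression appearing in \eqref{eq:slice}. We split the other points of $E$ into two classes.

\subsection{The case \texorpdfstring{$|e|=1$}{|e|=1}}

The following computation is a variant of \cite[Lemma 3.6(a)]{bbov}.

\begin{lemma}\label{lem:one}
If $e\in E$ and $|e|=1$, then $w(e)\geq w(0)/(m+1)$.
\end{lemma}
\begin{proof}
Here $w(e)=b_{d-1}-b_2-(r-1)$, so the claim is that $b_{d-1}-b_d/(m+1)\geq b_2-1$. Using $b_d=\frac{m+d}{d}\,b_{d-1}$, $d\geq5$ and $m\geq1$, we find
\begin{align*}
b_{d-1}-\frac{b_d}{m+1}=\frac{d-1}{d}\cdot\frac{m}{m+1}\,b_{d-1}
&\geq\frac45\cdot\frac{m}{m+1}\,b_4\\
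&=\frac{(m+2)(m+4)}{15}\cdot\frac{m(m+3)}{2}\geq\frac{m(m+3)}{2}=b_2-1.\qedhere
\end{align*}
\end{proof}

\subsection{The case \texorpdfstring{$|e|\geq2$}{|e|>=2}}

\begin{lemma}\label{lem:two}
The sum of $w(e)$ over all $e\in E$ with $|e|\geq2$ is nonnegative.
\end{lemma}
\begin{proof}
We have $b_0=1$ and $b_{j+1}-b_j=\binom{m+j}{m-1}\geq m$ for $j\geq0$. So $b_j$ is weakly increasing on $\ZZ$, and $b_j\geq1+jm$ for $j\geq0$. Also, $d\geq2a_i\geq2e_i+2$ for all $e\in E$ and all $i$.

Let $|e|\geq2$. The weight is symmetric in the entries of $e$, so to estimate it we may renumber and assume that $e_1\geq\ldots\geq e_r$. If $2e_i+1<|e|$ for all $i\geq2$, then
\[
w(e)=b_{d-|e|}-b_{2e_1+1-|e|}\geq0.
\]
Otherwise, $k:=e_2$ satisfies $2k\leq|e|\leq2k+1$. Then $k\geq1$, and the nonzero entries of $e$ are $(k+1,k)$, $(k,k,1)$ or $(k,k)$. Each zero entry contributes $b_{1-|e|}=0$ to the weight. From $d\geq2e_1+2$ and $d\geq5$, we obtain the following bounds.
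\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{nonzero entries of }e & w(e)\\ \hline
(k+1,k) & b_{d-2k-1}-b_2-1\geq b_3-b_2-1\geq0\\
(k,k,1)\text{ with }k\geq2 & b_{d-2k-1}-2\geq b_1-2\geq0\\
(1,1,1) & b_{d-3}-3\geq b_2-3\geq0\\
(k,k) & b_{d-2k}-2b_1\geq(d-2k-2)m-1\geq d-2k-3
\end{array}
\]
Thus only the points in the last row can have negative weight. We group these points by the positions $i<j$ of their two nonzero entries. Within such a group, $k$ runs from $1$ to $K:=\min\{a_i,a_j\}-1$, and $K\leq\lfloor d/2\rfloor-1\leq d-4$. So the total weight of the group is at least
\[
\sum_{k=1}^K(d-2k-3)=K(d-4-K)\geq0.\qedhere
\]
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $r<\slrk^\circ_{d,n}$, Remark~\ref{rmk:slice} gives $r<n$ and $w(0)=\codim\sigma_r(X_1)>0$. The box $E$ has exactly $s$ points with $|e|=1$. Hence Proposition~\ref{prop:bound} and Lemmas~\ref{lem:one} and~\ref{lem:two} yield
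\[
\codim J_{a_1,\ldots,a_r}\geq\sum_{e\in E}w(e)\geq\left(1+\frac{s}{m+1}\right)w(0),
\]
as claimed. It follows that every join in \eqref{eq:union} with $(a_1,\ldots,a_r)\neq(1,\ldots,1)$ has strictly smaller dimension than $\sigma_r(X_1)$.
\end{proof}

\begin{remark}\label{rmk:quartics}
The weights also recover the result of \cite{BO} for quartics. Let $d=4$ and $1\leq r<\slrk^\circ_{4,n}$, so that $E\subseteq\{0,1\}^r$.

If $m\geq2$, then the proof of Lemma~\ref{lem:one} still works, because $\frac34\cdot\frac{m}{m+1}\,b_3=\frac{m+2}{4}(b_2-1)$. The weights for $|e|=2$, $|e|=3$ and $|e|\geq4$ are $(m+1)(m-2)/2$, $m-2$ and $b_{4-|e|}$, all nonnegative. So the conclusion of Theorem~\ref{thm:main} holds.

If $m=1$, then $w(0)=5-2r>0$ forces $r\leq2$. For $r=1$, we get $\codim X_2\geq w(0)+w(1)=4>3=\codim X_1$. For $r=2$, we have $n=3$, and $g_1,h_1,g_2,h_2$ is a regular sequence in four variables whose degrees add up to $8$. The Hilbert series of the quotient is then a monic polynomial of degree $4$, so all joins have codimension $1$ by \eqref{eq:terracini}.

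In every case, $\dim\sigma_r(X_{\red})=\dim\sigma_r(X_1)$.
\remarkend
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $d\leq3$, every reducible form has a linear factor and there is nothing to prove. For $d\geq4$, Theorem~\ref{thm:main} and Remark~\ref{rmk:quartics} show that a general $[f]$ lies outside $\sigma_r(X_{\red})$ for all $1\leq r<\slrk^\circ_{d,n}$. Hence $\slrk^\circ_{d,n}\leq\str(f)\leq\slrk(f)=\slrk^\circ_{d,n}$.
\end{proof}

\begin{remark}
We close with two examples, both with $(n,r)=(3,2)$.

For $d=5$, the quotient in \eqref{eq:terracini} is an Artinian complete intersection with socle degree $6$. Its dimension in degree $5$ equals its dimension in degree $1$, which is $2+s$. So the inequality of Theorem~\ref{thm:main} is an equality for $s=0,1,2$.

For $d=6$, we have $w(2,2)=-1$, so negative weights do occur. Moreover, the function $F=\sum_{e\in E}w(e)$ satisfies
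\[
F(3,3)-F(3,2)=w(0,2)+w(1,2)+w(2,2)=1+0-1=0.
\]
Thus the strict inequality in Theorem 3.3 of the arXiv version of \cite{bbov} is an equality in this instance. This does not affect the main theorem there, for which the weak inequality suffices at that step.
\remarkend
\end{remark}

\end{document}
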